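# A short proof of the mean squared error bound for Chao's estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajaraman, Chandra, Thangaraj and Suresh bounded the worst-case mean squared error of the modified Chao estimator of the number of unseen species. We give a short, self-contained proof of a stronger bound. The leading term is the same, and the remainder drops from order $k^{8/5}$ to order $k$ when the sample size $n$ is proportional to the maximal support size $k$. The proof uses one completion of a square, one double-counting inequality, and the variances of two linear statistics.

## 1. The result

Let $k\ge1$, and let $\Delta_k$ be the set of discrete distributions whose nonzero probabilities are all at least $1/k$. Fix $P=(p_x)\in\Delta_k$. Throughout, $x$ ranges over the support of $P$, which has at most $k$ elements.

In the Poisson model with mean sample size $n$, the symbol counts $N_x$ are independent Poisson variables with means $\lambda_x=np_x$. Put $\varphi_i=\#\{x:N_x=i\}$. Chao [1] proposed estimating the number $\varphi_0$ of unseen symbols by $\varphi_1^2/(2\varphi_2)$. The *modified Chao estimator* and its worst-case risk are
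$$
\hat U=\frac{\varphi_1^2}{2(\varphi_2+1)},\qquad 
\mathcal E_{n,k}=\sup_{P\in\Delta_k}\mathbb E\big[(\varphi_0-\hat U)^2\big].
$$
This is also the worst-case risk of $\hat U+\sum_{i\ge1}\varphi_i$ as an estimator of the support size.

Let $\alpha=0.5569\ldots$ be the positive solution of $\alpha^2=4e^{-2-\alpha}$, and set
$$
M=\frac{k\,e^{-n/k}}{\big(1+n/(k\alpha)\big)^2}.
$$

### Previous work

**Theorem A** (Rajaraman, Chandra, Thangaraj and Suresh [2, Theorem 2]). *For $n^{4/5}>\sqrt{4/\pi}$, we have $\mathcal E_{n,k}\le M^2+\epsilon(n,k)$, where*
$$
\epsilon(n,k)=\frac{4k^4}{\big(n^{4/5}-\sqrt{4/\pi}\big)^3}+\frac{32.28\,k^4}{n^{12/5}}+\frac{98.97\,k^3}{n^{11/5}}+\frac{2k^2}{n^{6/5}}+\frac{1.77\,k}{n^{1/5}}+\frac{22.21\,k^2}{n^2}.
$$

The condition on $n$ says that the first denominator is positive. It is implicit in [2]. Section 4 explains why a restriction is needed and treats the remaining values of $n$.

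To my knowledge, the proof in [2] is the only previous one. It has three parts.

- For large $\mathbb E\varphi_2$, it proves two decoupling theorems for rational functions of the $\varphi_i$, using generating functions and higher moments.
- For small $\mathbb E\varphi_2$, it uses the negative regression theorem of Dubhashi and Ranjan and conditional fourth moments.
- It obtains $M$ by classifying the critical points of an optimization problem in up to $k$ variables.

The minimax rate over all estimators is a separate question, settled by Wu and Yang [3].

### What is new

**Theorem 1.** *For all $n>0$ and $k\ge1$,*
$$
\mathcal E_{n,k}\le M^2+\frac{28k^4}{n^3}+\frac{96k^3}{n^3}+\frac{24k^2}{n^2}.
$$

Theorem 1 implies Theorem A with all its constants. Indeed, in the range of Theorem A we have $n>1$, every term of $\epsilon(n,k)$ is positive, and
$$
\frac{28k^4}{n^3}\le\frac{32.28\,k^4}{n^{12/5}},\qquad
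\frac{96k^3}{n^3}\le\frac{98.97\,k^3}{n^{11/5}},\qquad
\frac{24k^2}{n^2}\le\frac{2k^2}{n^{6/5}}+\frac{22.21\,k^2}{n^2}.
$$

The main contribution is the proof, which is contained in Sections 2 and 3 and uses no cited result. Lemma 2 replaces the multivariate optimization. Lemma 3 and the identity (5) replace the decoupling theorems, negative regression, the higher-moment estimates and the division into two regimes.

## 2. Two lemmas

Write $r=n/k$, $\rho=1/r$, and
$$
\mu_i=\mathbb E\varphi_i=\sum_x e^{-\lambda_x}\frac{\lambda_x^i}{i!}.
$$
Since $\lambda_x\ge r$ and $\sum_x\lambda_x=n$, termwise comparison gives
$$
\mu_0\le\rho\mu_1,\qquad \mu_1\le2\rho\mu_2,\qquad \mu_1\le ne^{-r}. \tag{1}
$$

The first lemma bounds the error that results when every $\varphi_i$ is replaced by its mean.

**Lemma 2.** *The number $B=\mu_0-\dfrac{\mu_1^2}{2(\mu_2+1)}$ satisfies $B\ge0$ and $B^2\le M^2+4\rho^3\mu_1$.*

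*Proof.* Cauchy–Schwarz gives $\mu_1^2\le2\mu_0\mu_2$, so $B\ge0$. For any real $t$, expanding $\big(\mu_1-2t(\mu_2+1)\big)^2\ge0$ gives
$$
B\le\mu_0-2t\mu_1+2t^2(\mu_2+1)=2t^2+\sum_x e^{-\lambda_x}(1-t\lambda_x)^2 .
$$
Take $t=1/(r+\alpha)$. The summand is then $t^2e^{-r}h(\lambda_x-r)$, where $h(u)=(u-\alpha)^2e^{-u}$.

Since $h'(u)=(u-\alpha)(\alpha+2-u)e^{-u}$, the maximum of $h$ on $[0,\infty)$ is attained at $0$ or at $\alpha+2$. Both values equal $\alpha^2$, by the definition of $\alpha$. There are at most $k$ summands, so
$$
B\le 2t^2+kt^2\alpha^2e^{-r}\le 2\rho^2+M .
$$
Finally, $B\le\mu_0\le\rho\mu_1$, and hence $B^2-M^2\le2B(B-M)\le4\rho^2B\le4\rho^3\mu_1$. ∎

The second lemma removes the random denominator. Put
$$
R=\frac{\varphi_1}{\varphi_2+1}.
$$

**Lemma 3.** *For every $g:\mathbb Z^2\to[0,\infty)$,*
$$
\mathbb E\big[R^2g(\varphi_1,\varphi_2)\big]\le\mathbb E\big[g(\varphi_1,\varphi_2)\big]+12\rho^2\,\mathbb E\big[g(\varphi_1+2,\varphi_2-2)\big].
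$$

*Proof.* For integers $i,j$, let $q(i,j)=\Pr(\varphi_1=i,\varphi_2=j)$. Let $q_x(i,j)$ be the same probability when the symbol $x$ is left out of both counts. Writing $\varphi_1$ and $\varphi_2$ as sums of indicators and using independence, we get
$$
\begin{aligned}
i\,q(i,j)&=\sum_x\Pr(N_x=1)\,q_x(i-1,j),\\
(j+1)\,q(i-1,j+1)&=\sum_x\Pr(N_x=2)\,q_x(i-1,j).
\end{aligned}
$$
Now $\Pr(N_x=1)=(2/\lambda_x)\Pr(N_x=2)\le2\rho\Pr(N_x=2)$. Therefore
$$
i\,q(i,j)\le2\rho\,(j+1)\,q(i-1,j+1). \tag{2}
$$

For integers $i,j\ge0$ we have $i^2\le1+\frac32i(i-1)$, which is equivalent to $(i-1)(i-2)\ge0$. We also have $j+2\le2(j+1)$. These two facts, followed by two applications of (2), give
$$
\frac{i^2}{(j+1)^2}\,q(i,j)\le\left(1+\frac{3i(i-1)}{(j+1)(j+2)}\right)q(i,j)\le q(i,j)+12\rho^2q(i-2,j+2).
$$
Multiply by $g(i,j)$ and sum over $i,j\ge0$. ∎

## 3. Proof of Theorem 1

Define a constant and two linear statistics:
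$$
\theta=\frac{\mu_1}{\mu_2+1},\qquad L=\varphi_0-\frac\theta2\varphi_1,\qquad W=\varphi_1-\theta(\varphi_2+1).
$$
Then $\mathbb EL=B$ and $\mathbb EW=0$. By (1) and $(\mu_2+1)^2\ge4\mu_2$,
$$
\theta\le2\rho,\qquad \theta^2\le\frac{\mu_1^2}{4\mu_2}\le\frac{\rho\mu_1}{2}. \tag{3}
$$

For $i\ne j$, the statistic $a\varphi_i+b\varphi_j$ is the sum of the independent variables $a\mathbf 1_{N_x=i}+b\mathbf 1_{N_x=j}$. Its variance is at most the sum of their second moments, which is $a^2\mu_i+b^2\mu_j$. Using (1), (3) and $\theta\mu_2\le\mu_1$, we obtain
$$
\operatorname{Var}L\le\mu_0+\frac{\theta^2}4\mu_1\le(\rho+\rho^2)\mu_1,\qquad
\mathbb E[W^2]\le\mu_1+\theta^2\mu_2\le(1+2\rho)\mu_1. \tag{4}
$$

**Decomposing the error.** Since $RW=2\hat U-\theta\varphi_1$, we have the identity
$$
\varphi_0-\hat U=B+(L-B)-\tfrac12RW. \tag{5}
$$
Moreover $RW=\theta W+W^2/(\varphi_2+1)$, so $\mathbb E[RW]\ge0$. Square (5) and take expectations. As $B\ge0$,
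$$
\begin{aligned}
\mathbb E\big[(\varphi_0-\hat U)^2\big]
&=B^2-B\,\mathbb E[RW]+\mathbb E\big[(L-B-\tfrac12RW)^2\big]\\
&\le B^2+2\operatorname{Var}L+\tfrac12\mathbb E[R^2W^2].
\end{aligned} \tag{6}
$$

**Bounding the last term.** Replacing $(\varphi_1,\varphi_2)$ by $(\varphi_1+2,\varphi_2-2)$ adds the constant $2+2\theta$ to $W$. So Lemma 3, with $g(i,j)=(i-\theta(j+1))^2$, gives
$$
\begin{aligned}
\mathbb E[R^2W^2]
&\le\mathbb E[W^2]+12\rho^2\,\mathbb E\big[(W+2+2\theta)^2\big]\\
&=(1+12\rho^2)\,\mathbb E[W^2]+48\rho^2(1+2\theta+\theta^2)\\
&\le(1+12\rho^2)(1+2\rho)\mu_1+48\rho^2\big(1+4\rho+\tfrac12\rho\mu_1\big),
\end{aligned}
$$
where the last step uses (3) and (4).

**Adding up.** Substitute this bound, Lemma 2 and (4) into (6):
$$
\mathbb E\big[(\varphi_0-\hat U)^2\big]\le M^2+\big(28\rho^3+8\rho^2+3\rho+\tfrac12\big)\mu_1+96\rho^3+24\rho^2 .
$$
The coefficient of $\mu_1$ equals $\rho^4\big(28r+8r^2+3r^3+\tfrac12r^4\big)$. Comparison with the exponential series shows that this is at most $28\rho^4e^{r}$. Since $\mu_1\le ne^{-r}$,
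$$
\mathbb E\big[(\varphi_0-\hat U)^2\big]\le M^2+28n\rho^4+96\rho^3+24\rho^2 .
$$
This holds for every $P\in\Delta_k$, and substituting $\rho=k/n$ gives Theorem 1. ∎

## 4. Remarks

**Very small $n$.** The statement in [2] gives no range for $n$, but some restriction is necessary. At $n=1$ the first term of $\epsilon(n,k)$ is less than $-1800k^4$, while $M^2$ and the other terms total less than $159k^4$. The printed upper bound is then negative.

If the first term of $\epsilon(n,k)$ is deleted, Theorem A holds for every $n>0$. For $n\ge1$ this follows from the comparison in Section 1, which does not use that term. For $n\le1$, let $N=\sum_xN_x$. Then $0\le\varphi_0\le k$ and $0\le\hat U\le N^2/2$, while $\mathbb E[N^4]=n+7n^2+6n^3+n^4\le15$. Hence
$$
\mathcal E_{n,k}\le k^2+\tfrac{15}{4}\le \frac{5k^2}{n^2},
$$
which is less than the last term of $\epsilon(n,k)$ alone.

**Sources of the ideas.**

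- The inequality $\mu_1^2\le2\mu_0\mu_2$ underlies Chao's estimator [1].
- The bound $\mu_0-\mu_1^2/(2\mu_2)\le M$, and termwise comparisons like those in (1), appear in [2].
- The proof of Lemma 2 turns that bound into a weighted approximation problem for a polynomial of degree one. This is in the spirit of the treatment of linear estimators in [3, 4]. It also explains $\alpha$, which is the value that makes the two peaks of $h$ equally high.
- Analysing a ratio through the residual $W$ and an exact identity is classical in survey sampling; compare [5].
- The two identities behind (2) are the standard size-bias identities for sums of indicators; see [6].
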